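\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\bx}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\LARGE Almost existence and the strong Weinstein\\[4pt] conjecture in uniruled manifolds}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose that a closed symplectic manifold has a nonzero Gromov--Witten invariant of genus $g$ and class $A\ne0$ with a point constraint. We prove almost existence of closed characteristics, with a sharp bound on the periods, near every hypersurface in which $A$ cannot be represented by a surface of genus $g$. The hypersurface need not separate or be of contact type. The strong Weinstein conjecture follows for contact type hypersurfaces in uniruled projective manifolds. For $g=0$ we also find non-contractible closed characteristics near every rationally essential hypersurface, and topological lower bounds for their number.
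\end{abstract}

Weinstein's conjecture asks for a closed characteristic on every closed hypersurface of contact type ([We]). It was proved in $\R^{2n}$ by Viterbo ([V]) and for three-dimensional hypersurfaces by Taubes ([T]). Two stronger statements have been studied alongside it. {\it Almost existence}, proved in $\R^{2n}$ by Hofer--Zehnder and Struwe (see [HZ]), drops the contact condition and asks for closed characteristics on almost all nearby levels. The {\it strong Weinstein conjecture} of [ACH] asks, for every contact form, for a nonempty finite collection of closed Reeb orbits, possibly multiply covered, whose homology classes add up to zero. Building on the work of Hofer--Viterbo ([HV]) and Liu--Tian ([LiuT]), G.~Lu obtained the following result.

\head{Theorem 1 {\rm([Lu1])}}{\it Let $(V,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Assume that
\begin{equation}\label{gw}
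\Psi_{A,g,k}(C;[pt],\beta_2,\dots,\beta_k)\ne0
\end{equation}
for some $0\ne A\in H_2(V;\Z)$, $2g+k\ge3$, $C\in H_*(\Mbar_{g,k};\Q)$ and $\beta_i\in H_*(V;\Q)$. Then each separating hypersurface of contact type in $V$ has a closed characteristic. If $g=0$, it has one which is contractible in $V$.}
\medskip

The capacities of [Lu2] extend this to stable hypersurfaces which separate a point from another cycle inserted in the invariant. Wendl showed that for $g=0$ and integral $[\omega]$ all hypersurfaces of contact type separate, and he indicated a neck-stretching argument for non-separating ones when $g>0$ ([Wen]). Fish and Hofer proved almost existence in a collar, assuming that it is crossed by pseudoholomorphic curves of bounded area and genus ([FH]). The strong conjecture was derived from holomorphic spheres for concave ends of certain cobordisms in [GZ][SZ].

Recall that for an $\omega$-compatible almost complex structure $J$ the stable maps of genus $g$ and class $A$ with $k$ marked points form a compact metrizable space $\Mbar_{g,k}(A,J)$. It has evaluation maps $\ev_i$ to $V$ and a stabilization map $\mathrm{st}$ to $\Mbar_{g,k}$. All cohomology below is \v Cech cohomology, with rational coefficients unless a real class is involved. We take the Gromov--Witten invariants $\Psi$ as constructed in [HS][Hi] (cf.\ [FO][P]). Theorems 2 and 5 below use only the following two properties.
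\begin{description}
\item[(i)] For every $J$, the number $\Psi_{A,g,k}(C;\beta_1,\dots,\beta_k)$ is the value of a linear functional on $H^*(\Mbar_{g,k}(A,J))$, the virtual class, on $\mathrm{st}^*PD(C)\cup\prod_i\ev_i^*PD(\beta_i)$. This number is invariant under deformations of $\omega$.
\item[(ii)] Adding a marked point with insertion $PD(\kappa)$, $\kappa\in H^2(V)$, and replacing $C$ by its pullback multiplies the invariant by $\kappa(A)$.
\end{description}

From now on a hypersurface $S\subset V$ is smooth, closed, connected and cooriented. A {\it thickening} of $S$ is an identification of an open set $U\subset V$ with $I\times S$, where $I\ni0$ is an open interval and $S=\{0\}\times S$. Let $H:U\to I$ be the projection, put $S_s=H^{-1}(s)$, and define $X$ by $\omega(\cdot,X)=dH$. A {\it link} on $S_s$ is a nonempty finite collection of periodic orbits of $X$ on $S_s$. Repetitions and multiple covers are allowed. Its homology class and its period are the sums of those of its members.

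Let $\partial A\in H_1(S;\Z)$ be the intersection of $A$ with $S$, oriented as the boundary of the part of a representing cycle on which $H\le0$. Denote by $T_A(s)\in(0,\infty]$ the infimum of the periods of the links on $S_s$ in the class $\partial A$. If $g=0$, we admit only links all of whose members are contractible in $V$. Finally, say that $S$ {\it carries} $(A,g)$ if $A$ is represented by a continuous map from a closed connected oriented surface of genus $g$ into $S$. The main theorem is as follows.

\head{Theorem 2}{\it Assume \eqref{gw}, and let $S\subset V$ be any hypersurface which does not carry $(A,g)$. Then for every thickening of $S$
$$\int_I T_A(s)\,ds\le\omega(A).$$
In particular, almost every $S_s$ has a link of closed characteristics in the class $\partial A$.}
\medskip

The constant is optimal, and the condition on $S$ cannot be omitted (Remark 10). Since \eqref{gw} forces $\omega(A)>0$, the condition holds whenever $\omega|_S$ is exact. Recall that $S$ is {\it stable} if it has a thickening in which all $S_s$ have the same characteristic foliation. Hypersurfaces of contact type are stable. Thus Theorem 1 is contained in the following immediate consequence.

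\head{Corollary 3}{\it Assume \eqref{gw}. Let $S$ be a hypersurface, separating or not, such that $\omega|_S$ is exact, or such that $g=0$ and $\omega$ vanishes on $\pi_2(S)$. Then almost every level of every thickening of $S$ has a link in the class $\partial A$, whose members are contractible in $V$ if $g=0$. If $S$ is stable, in particular if it is of contact type, then $S$ itself has such a link.}
\medskip

The proof in [Lu1] needs a class in $H^2(V;\R)$ which vanishes on $S$ but not on $A$. Corollary 3 also applies when there is no such class. For example, if $g=0$ and $n\ge3$, represent $A$ by an embedded torus and let $S$ be isotopic to the boundary of its tubular neighborhood. Then $A$ comes from $H_2(S)$, but $\pi_2(S)=0$.

By Koll\'ar and Ruan ([K][R]), a uniruled projective manifold with a K\"ahler form satisfies \eqref{gw} with $g=0$. By the product formula ([HS], cf.\ [Lu1]), so does its product with any closed symplectic manifold, for the same class $A$. Knowing the homology class of the link, we can strengthen Corollary 4 of [Lu1].

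\head{Corollary 4}{\it Let $V$, of dimension $2n\ge4$, be a uniruled projective manifold with a K\"ahler form, or the product of such a manifold with a closed symplectic manifold. Let $(S,\ker\alpha)$ be a hypersurface of contact type in $V$. Then the strong Weinstein conjecture holds for every contact form defining $\ker\alpha$.}
\medskip

In genus zero we can also control homotopy classes in $S$, and treat some hypersurfaces which do carry $(A,0)$. Let $\phi:\pi_1(S)\to G$ be a homomorphism to a discrete group, and write $\phi:S\to BG$ also for the associated map. Denote by $T_\phi(s)$ the infimum of the periods of the periodic orbits $x$ on $S_s$ which are contractible in $V$ and satisfy $\phi(x)\ne1$. Let $i_!:H^j(S)\to H^{j+1}(V)$ be the Gysin map.

\head{Theorem 5}{\it Assume \eqref{gw} with $g=0$, and let $S\subset V$ be any hypersurface. Suppose that for some $\gamma\in H^j(BG)$ the class $c=i_!\phi^*\gamma$ satisfies $c\ne0$ and $c\cup[\omega]=0$. Then for every thickening of $S$
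$$\int_I T_\phi(s)\,ds\le\omega(A).$$}

The equation $c\cup[\omega]=0$ is automatic if $\omega|_S$ is exact or if $j\ge2n-2$. Recall that $S$ is {\it rationally essential} if $[S]$ has nonzero image in $H_{2n-1}(B\pi_1(S);\Q)$. Examples are the aspherical manifolds and their connected sums with arbitrary oriented manifolds.

\head{Corollary 6}{\it Assume \eqref{gw} with $g=0$ and $n\ge2$. Fix a hypersurface $S\subset V$ and a thickening.
\begin{description}
\item[(a)] If $S$ is rationally essential, almost every $S_s$ has a closed characteristic which is not contractible in $S_s$.
\item[(b)] If $S$ maps with nonzero degree to the connected sum of $r$ copies of $T^{2n-1}$, almost every $S_s$ has at least $r$ geometrically distinct closed characteristics. For such a hypersurface in $\R^{2n}$ there are at least $r+1$.
\item[(c)] If $PD[S]\cup[\omega]=0$, then $S$ separates $V$.
\end{description}
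If $S$ is stable, {\rm(a)} and {\rm(b)} hold for $S$ itself.}
\medskip

For $S$ of contact type and $[\omega]$ integral, part (c) is Wendl's result.

The proofs have an analytic and a topological step. First we stretch $J$ along a whole interval of levels, an idea taken from [FH]. We take limits of the loops cut out by the levels, not of the curves, so that only an area bound is needed. If the asserted inequality fails, every curve then has a level on which its intersection is empty (Theorem 2) or is killed by $\phi$ (Theorem 5). Secondly, we choose this level continuously over the moduli space and contradict \eqref{gw}. For Theorem 5 we do so by collapsing connected sets which are trivial in $G$, a device familiar from Gromov's work on essential manifolds ([G]).

Fix a thickening. On $U$ put $Y=\partial_s$, $\lambda=\omega(Y,\cdot)$ and $\xi=\ker dH\cap\ker\lambda$. Then $\lambda(X)=1$ and
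$$TU=\R Y\oplus\R X\oplus\xi,\qquad \omega=dH\wedge\lambda+\omega_\xi,$$
where $\omega_\xi$ equals $\omega$ on $\xi$ and has kernel $\R Y\oplus\R X$. Choose a compatible complex structure $J_\xi$ on $\xi$. Norms refer to the metric $dH^2+\lambda^2+\omega_\xi(\cdot,J_\xi\cdot)$. The {\it error} of a smooth loop $x:\R/\tau\Z\to U$ of period $\tau$ is
$$e(x)=\int_0^\tau|\dot x-X(x)|^2\,dt.$$

\head{Lemma 7}{\it Let $s_\nu\to s\in I$. Let $\Gamma_\nu$ be a finite collection of loops in $S_{s_\nu}$, with total period tending to $\ell<\infty$ and total error tending to $0$. After passing to a subsequence, $\Gamma_\nu=\Gamma_\nu'\sqcup\Gamma_\nu''$, where the loops of $\Gamma_\nu''$ are contractible in $U$, and $\Gamma_\nu'$ has a fixed number of loops, which converge uniformly after linear reparametrization to periodic orbits on $S_s$ of total period $\ell$.}

\head{Proof}Cover a compact neighborhood of $S_s$ by finitely many contractible flow boxes in $U$. On each there is a function $h$ with $dh(X)=1$ and $|dh|\le C_0$. A loop of period $\tau$ has length at most $\tau+\sqrt{\tau e(x)}$. So there is $\tau_0>0$ such that, for large $\nu$, each loop of $\Gamma_\nu$ with $\tau<\tau_0$ lies in one box. Let $\Gamma_\nu''$ consist of these loops. For each of them
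$$0=\int_0^\tau dh(\dot x)\,dt\ge\tau-C_0\sqrt{\tau e(x)},$$
that is, $\tau\le C_0^2e(x)$. Hence the total period of $\Gamma_\nu''$ tends to $0$.

The remaining loops are bounded in number, and their periods are bounded and at least $\tau_0$. They are bounded in $W^{1,2}$, so along a subsequence their number is constant and they converge uniformly, together with their periods. As the errors tend to $0$, the limits solve $\dot x=X(x)$.\bx

Applied to links, Lemma 7 shows that $T_A$ and $T_\phi$ are positive and lower semicontinuous, hence measurable.

Let $K\subset I$ be a compact interval, and let $K'\subset I$ be a compact interval containing $K$ in its interior. For $R\ge1$ choose an $\omega$-compatible $J_R$ on $V$ such that on $K'\times S$
$$J_RY=RX,\qquad J_RX=-Y/R,\qquad J_R|_\xi=J_\xi.$$
By a {\it $J_R$-curve} we mean a $J_R$-holomorphic map $u:(\Sigma,j)\to V$ from a closed, possibly disconnected Riemann surface, nonconstant on each component. For a regular value $s$ of $H\circ u$, its {\it slice} $\Gamma(s)$ is the collection of loops obtained by restricting $u$ to $u^{-1}(S_s)$.

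\head{Proposition 8}{\it Let $R_\nu\to\infty$, and let $u_\nu$ be $J_{R_\nu}$-curves with $\int u_\nu^*\omega\le E$.
\begin{description}
\item[(a)] Suppose that each $u_\nu$ represents $A$ and meets $S_s$ for all $s\in K$. If $g=0$, suppose also that the domains are unions of spheres. Then $\int_KT_A\le E$.
\item[(b)] Suppose that the domains are unions of spheres, and that for each $\nu$ and almost every $s\in K$ the slice $\Gamma_\nu(s)$ contains a loop $x$ with $\phi(x)\ne1$. Then $\int_KT_\phi\le E$.
\end{description}}

\head{Proof}Consider first one $J_R$-curve $u$ of area at most $E$. For $w=aY/R+bX+\eta$ with $\eta\in\xi$, at a point of $K'\times S$, we have $J_Rw=aX-bY/R+J_\xi\eta$. Hence
\begin{equation}\label{pt1}
R\,(dH\wedge\lambda)(w,J_Rw)=a^2+b^2,\qquad \omega_\xi(w,J_Rw)=|\eta|^2,
\end{equation}
\begin{equation}\label{pt2}
|d\lambda(w,J_Rw)|\le C_1\Bigl(\frac{a^2+b^2}{R}+\sqrt{a^2+b^2}\,|\eta|+|\eta|^2\Bigr),
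\end{equation}
with $C_1$ independent of $R$.

If $v\ne0$ is tangent to a regular level of $H\circ u$, then $\lambda(u_*v)=-R\,dH(u_*jv)\ne0$. So we may parametrize the loops of $\Gamma(s)$ by requiring $\lambda(\dot x)=1$. This orients them as the boundary of $\{H\circ u\le s\}$. Let $\ell(s)$ and $e(s)$ be their total period and total error. Since $\dot x-X\in\xi$, \eqref{pt1} gives
$$u^*\omega_\xi=R\,|\dot x-X|^2\,u^*(dH\wedge\lambda)$$
at regular points of $H\circ u$. At critical points $u^*(dH\wedge\lambda)=0$. Both forms are nonnegative and their sum is $u^*\omega$. By the theorems of Sard and Fubini,
\begin{equation}\label{int}
\int_K\ell(s)\,ds\le E,\qquad\int_Ke(s)\,ds\le E/R.
\end{equation}

For (a) we also need a lower bound for $\ell$. For $s\in K$ and large $R$ let $N_s=u^{-1}([s,s+1/R]\times S)$, and put
$$m(s)=R\int_{N_s}u^*(dH\wedge\lambda)=R\int_s^{s+1/R}\ell(s')\,ds',\qquad \varepsilon(s)=\int_{N_s}u^*\omega_\xi .$$
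Fubini's theorem gives $\int_K\varepsilon\le E/R$. Identify $[s,s+1/R]\times S$ with $[0,1]\times S$ by the coordinate $R(H-s)$. Then $J_R$ and the Hermitian metric with fundamental form $R\,dH\wedge\lambda+\omega_\xi$ depend smoothly on $(s,1/R)$, including at $1/R=0$. They therefore lie in a compact family. The monotonicity lemma ([Hu, Ch.~II]) gives $\hbar>0$, independent of $u$, $s$ and $R$, such that
\begin{equation}\label{mono}
m(s)+\varepsilon(s)\ge\hbar\quad\text{whenever $u$ meets }S_{s+1/(2R)}.
\end{equation}
For regular values $s$ and $s'\in[s,s+1/R]$, Stokes' theorem, \eqref{pt2} and the Cauchy--Schwarz inequality give
$$|\ell(s')-\ell(s)|\le C_1\bigl(m(s)/R+\sqrt{m(s)\varepsilon(s)}+\varepsilon(s)\bigr).$$
Average over $s'$ and use $C_1\sqrt{m\varepsilon}\le m/4+C_1^2\varepsilon$. For $R\ge4C_1$ we obtain $\ell(s)\ge m(s)/2-(C_1^2+C_1)\varepsilon(s)$. With \eqref{mono} this yields, for a constant $C_2$,
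\begin{equation}\label{low}
\ell(s)\ge\hbar/2-C_2\,\varepsilon(s)\quad\text{whenever $u$ meets }S_{s+1/(2R)}.
\end{equation}

Now return to the sequence $u_\nu$. The functions $e_\nu$ and $\varepsilon_\nu$ tend to $0$ in $L^1(K)$, so we may assume that they do so almost everywhere. Put $L(s)=\liminf\ell_\nu(s)$. By \eqref{int} and Fatou's lemma, $\int_KL\le E$. For almost every $s$ we can thus apply Lemma 7 to a subsequence of $\Gamma_\nu(s)$ whose total period tends to $L(s)<\infty$. We get periodic orbits on $S_s$ of total period $L(s)$. They are freely homotopic in $U$ to the loops of $\Gamma_\nu'$ for large $\nu$, so they are contractible in $V$ if the domains are unions of spheres.

In case (a), \eqref{low} gives $L(s)\ge\hbar/2$ almost everywhere, so the collection of orbits is nonempty. Its class is that of $\Gamma_\nu(s)$, namely $\partial A$. Hence $T_A\le L$ almost everywhere. In case (b), a loop with $\phi(x)\ne1$ cannot belong to $\Gamma_\nu''$. Hence $T_\phi\le L$ almost everywhere.\bx

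We turn to the topological step. For a moduli space $M=\Mbar_{g,l}(A,J)$ let $\mathcal C=\Mbar_{g,l+1}(A,J)$. Let $p:\mathcal C\to M$ forget the last marked point, and put $\ev=\ev_{l+1}$. The fiber $F_b$ of $p$ over a stable map $b=[\Sigma,z_1,\dots,z_l,u]$ is $\Sigma/\mathrm{Aut}(b)$, and $\ev|_{F_b}$ is induced by $u$. The marked points define continuous sections $z_i$ of $p$ with $\ev\circ z_i=\ev_i$. For $Q\subset I$ write
$$F_b(Q)=F_b\cap\ev^{-1}(Q\times S).$$

\head{Lemma 9}{\it Let $D\subset M\times I$ be an open set such that each $D_b=\{s:(b,s)\in D\}$ is a nonempty interval. Then there are $\delta>0$, a continuous function $\sigma:M\to I$, and a map $f:\mathcal C\to V$ homotopic to $\ev$, such that for all $b\in M$ and $|t|\le\delta$
$$\sigma(b)+t\in D_b,\qquad F_b\cap f^{-1}(S_t)=F_b(\sigma(b)+t).$$
Moreover $f^{-1}(U)=\ev^{-1}(U)$, and on this set $f$ and $\ev$ have the same $S$-component.}

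\head{Proof}Cover $M$ by finitely many open sets $O_i$ with $O_i\times\{s_i\}\subset D$ for some $s_i$. Take a subordinate partition of unity $\chi_i$ and put $\sigma=\sum\chi_is_i$. By convexity the graph of $\sigma$ lies in $D$, and by compactness there is $\delta>0$ with $[\sigma(b)-\delta,\sigma(b)+\delta]\subset D_b$ for all $b$ and $[-\delta,\delta]\subset I$. Let $\chi$ be a compactly supported smooth function on $I$ which equals $1$ on an interval containing all these intervals. Let $\psi_t$ be the flow of $\chi(H)Y$, extended to $V$ by the identity. Then $f(z)=\psi_{-\sigma(p(z))}(\ev(z))$ has the required properties.\bx

\head{Proof of Theorem 2}Suppose that $\int_IT_A>\omega(A)$, and choose a compact interval $K\subset I$ with $\int_KT_A>\omega(A)$. Normalizing a $J_R$-holomorphic stable map of class $A$ and discarding its constant components gives a $J_R$-curve with the same class and image. So by Proposition 8(a) we can fix $R$ such that every element of $M=\Mbar_{g,k}(A,J_R)$ misses some level $S_s$. Put
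$$D=\{(b,s)\in M\times I: F_b(s)=\emptyset\}.$$
This set is open because $\mathcal C$ is compact, and each $D_b$ is nonempty.

Each $D_b$ is an interval. Otherwise there are $s_1<s<s_2$ such that $b$ meets $S_s$ but misses $S_{s_1}$ and $S_{s_2}$. Its image is connected, so it lies in $(s_1,s_2)\times S$. Its domain is obtained from a closed surface of genus $g$ by collapsing circles. Projecting to $S$, we see that $S$ carries $(A,g)$, contrary to the assumption.

Lemma 9 now gives a map $f$ homotopic to $\ev$ whose image misses $S$. So $\ev_1$ is homotopic to the non-surjective map $f\circ z_1$, and $\ev_1^*PD[pt]=0$ in $H^{2n}(M)$. By (i) this contradicts \eqref{gw}.\bx

\head{Proof of Theorem 5}The kernel of multiplication by $c$ on $H^2(V;\R)$ is defined over $\Q$ and contains $[\omega]$. So there is a rational class $\kappa$ with $c\cup\kappa=0$ and $\kappa(A)\ne0$. By \eqref{gw}, (i) and (ii), for every $J$ we have
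\begin{equation}\label{nz}
\ev_1^*PD[pt]\cup\ev_{k+1}^*\kappa\ne0\quad\text{in }H^*(M),\qquad M=\Mbar_{0,k+1}(A,J).
\end{equation}
Suppose that $\int_KT_\phi>\omega(A)$ for a compact interval $K\subset I$, and take $J=J_R$. We shall show that for large $R$
\begin{equation}\label{basic}
\ev^*c=p^*\zeta\quad\text{for some }\zeta\in H^*(M).
\end{equation}
This suffices. Indeed, pulling back by the sections gives $\ev_1^*c=\zeta=\ev_{k+1}^*c$. By Poincar\'e duality $PD[pt]=c'\cup c$ for some $c'$. The class in \eqref{nz} is then $\ev_1^*c'\cup\ev_{k+1}^*(c\cup\kappa)=0$, a contradiction.

\smallskip
{\it Step 1: choice of levels.} Let $P\to U$ be the pullback of the principal $G$-bundle over $S$ defined by $\phi$, and put
$$D=\{(b,s)\in M\times I:\ev^*P\text{ is trivial over }F_b(s)\}.$$
A section of a covering over a compact subset of a metrizable space extends to a neighborhood. As $\mathcal C$ is compact, it follows that $D$ is open.

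Each $F_b$ is a finite CW complex, and it is simply connected. For it is the quotient of a tree of spheres by a finite group fixing $z_1$, so each loop based at the image of $z_1$ lifts to a loop. Now let $s_1<s_2$ belong to $D_b$. The closed sets $F_b([s_1,s_2])$ and $F_b\setminus F_b((s_1,s_2))$ cover $F_b$. Their intersection is $F_b(s_1)\sqcup F_b(s_2)$, over which $\ev^*P$ is trivial. So we can glue $\ev^*P$ on the first set to the trivial bundle on the second. The result is a principal $G$-bundle over $F_b$, which must be trivial. Hence $[s_1,s_2]\subset D_b$.

For large $R$ all $D_b$ are nonempty. Otherwise there are $R_\nu\to\infty$ and $J_{R_\nu}$-holomorphic stable maps $b_\nu$ with $D_{b_\nu}=\emptyset$. Divide the disjoint union of the nonconstant components of $b_\nu$ by $\mathrm{Aut}(b_\nu)$. The quotient is a union of Riemann spheres. By removal of singularities, the map descends to a $J_{R_\nu}$-curve $u_\nu$ on it, of area at most $\omega(A)$. Except at the finitely many levels containing the image of a node or of a constant component, $u_\nu^{-1}(S_s)$ is identified with $F_{b_\nu}(s)$. So almost every slice of $u_\nu$ contains a loop with $\phi(x)\ne1$. This contradicts Proposition 8(b).

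Fix such a large $R$, and let $\delta$, $\sigma$, $f$ be given by Lemma 9. Then $f^*P$ is trivial over $F_b\cap f^{-1}(S_t)$ for all $b\in M$ and $|t|\le\delta$.

\smallskip
{\it Step 2: collapsing.} Put $I_0=(-\delta,\delta)$ and regard $S^1$ as $I_0\cup\{\infty\}$. Let $\rho:V\to S^1$ equal $H$ on $I_0\times S$ and $\infty$ elsewhere. Collapse each connected component of each fiber of $(p,\rho f):\mathcal C\to M\times S^1$ to a point. This is the monotone-light factorization ([Wh, Ch.~VIII])
$$\mathcal C\xrightarrow{\ q\ }\mathcal G\xrightarrow{\ (\bar p,\bar\rho)\ }M\times S^1 .$$
The space $\mathcal G$ is compact and metrizable, $q$ is surjective with connected fibers, and $(\bar p,\bar\rho)$ has totally disconnected fibers.

Put $\mathcal G_0=\bar\rho^{-1}(I_0)$. By Step 1, $f^*P$ is trivial on each fiber of $q$ over $\mathcal G_0$. Since $q$ is closed, each point of $\mathcal G_0$ has a neighborhood $O$ such that $f^*P$ is trivial on $q^{-1}(O)$. The transition functions are locally constant, hence constant on the fibers of $q$, and they descend. So $f^*P\cong q^*\bar P$ on $q^{-1}(\mathcal G_0)$ for a principal $G$-bundle $\bar P$ over $\mathcal G_0$.

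Write $\gamma(P)$ and $\gamma(\bar P)$ for the characteristic classes defined by $\gamma$. For a suitable generator $\theta$ of $H^1_c(I_0)$, the class $c$ is the extension by zero of $H^*\theta\cup\gamma(P)\in H^*_c(I_0\times S)$. Let $\bar c\in H^*(\mathcal G)$ be the extension by zero of $\bar\rho^*\theta\cup\gamma(\bar P)\in H^*_c(\mathcal G_0)$. By naturality,
\begin{equation}\label{desc}
\ev^*c=f^*c=q^*\bar c .
\end{equation}

\smallskip
{\it Step 3: the fibers of $\bar p$ are acyclic.} The fiber $\mathcal G_b=q(F_b)$ is connected. We use the Leray spectral sequence and proper base change (see [B]). The map $q:F_b\to\mathcal G_b$ has connected fibers, so $q_*\Q=\Q$, and $H^1(\mathcal G_b)$ injects into $H^1(F_b)=0$. The map $\bar\rho:\mathcal G_b\to S^1$ has compact totally disconnected fibers, so its higher direct images vanish. Thus $H^i(\mathcal G_b)=H^i(S^1;\bar\rho_*\Q)=0$ for $i\ge2$.

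By the Vietoris--Begle theorem, a surjection of compact Hausdorff spaces with acyclic fibers induces an isomorphism in \v Cech cohomology. So $\bar c=\bar p^*\zeta$ for some $\zeta$, and \eqref{desc} gives \eqref{basic}.\bx

\head{Proof of Corollary 6}For (a) take $\phi=\mathrm{id}$ and a class $\gamma$ of degree $2n-1$ which is nonzero on $[S]$. Then $c$ is a nonzero class of top degree, and Theorem 5 applies. For (c) take $G$ trivial and $\gamma=1$. Then $T_\phi\equiv\infty$, so Theorem 5 forces $PD[S]=0$, which means that $S$ separates.

For (b) put $d=2n-1\ge3$. The given map induces a homomorphism $\pi_1(S)\to\Z^{dr}$. The standard basis of $\Z^{dr}$ falls into $r$ blocks of size $d$, one for each torus. Let $\Omega_i$ be the wedge product of the $i$th block. With suitable orientations, the image of $[S]$ in $H_d(B\Z^{dr};\Q)=\Lambda^d\Q^{dr}$ is a nonzero multiple of $\Omega=\sum\Omega_i$.

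We claim that $\Omega$ has nonzero image in $\Lambda^d(\Q^{dr}/W)$ whenever $\dim W<r$. Otherwise $\Omega\wedge w=0$, where $w$ spans the top exterior power of $W$. Give the basis vectors pairwise distinct integer weights which add up to zero in each block. The corresponding one-parameter group fixes $\Omega$. The limit $W_0$ of the orbit of $W$ in the real Grassmannian is invariant under this group, so it is spanned by basis vectors. By continuity their product $w_0$ satisfies $\Omega\wedge w_0=0$. But $w_0$ has fewer than $r$ factors, so some $\Omega_i\wedge w_0$ is nonzero, and the nonzero terms $\Omega_i\wedge w_0$ are distinct monomials. This contradiction proves the claim.

Apply Theorem 5 to $G=\Z^{dr}/(W\cap\Z^{dr})$ for each of these countably many $W$. For almost every $s$, no such $W$ contains the classes of all closed characteristics of $S_s$. So these classes span a space of dimension at least $r$.

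A compact part of a thickening in $\R^{2n}$ embeds in $\CP^n\setminus\CP^{n-1}$, with a large multiple of the Fubini--Study form. For the class $A$ of a line we have $\partial A=0$, and $\omega|_S$ is exact. The link given by Theorem 2 is then a nontrivial linear relation among the classes above. So there are at least $r+1$ closed characteristics.\bx

\head{Proof of Corollary 4}We first show that $\partial A$ is torsion. Let $\beta\in H^1(S;\R)$ and $a=i_!\beta$. Then $a(A)=\pm\beta(\partial A)$. Since $S$ can be pushed off itself and $\omega|_S$ is exact,
\begin{equation}\label{lef}
a\cup a=0,\qquad a\cup[\omega]=0.
\end{equation}
Write $V=N\times V_0$, where $V_0$ is uniruled and projective, $A\in H_2(V_0)$, and $N$ may be a point. The restriction $a_0$ of $a$ to $V_0$ also satisfies \eqref{lef}. If $\dim_{\mathbb C}V_0\ge3$, then $a_0=0$ by the hard Lefschetz theorem. If $\dim_{\mathbb C}V_0=2$, then $p_g(V_0)=0$. So the intersection form is negative definite on the orthogonal complement of the K\"ahler class, and again $a_0=0$. If $V_0=\CP^1$, then $\dim N>0$. Write $[\omega]=\omega_N+\omega_0$ and $a=a_N+t\omega_0$. Then \eqref{lef} gives $ta_N=0$ and $a_N=-t\omega_N$, whence $t=0$. In all cases $\beta(\partial A)=0$, so $\partial A$ is torsion.

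Now let $h\alpha$ be another contact form. Reversing the flow if necessary, we may assume that $h>0$, and after scaling that $h\le1$. On a collar $[-\epsilon,\epsilon]\times S$ we have $\omega=d(e^t\alpha)$. By Corollary 6(c), the complement of this collar has two components $V_-$ and $V_+$, adjacent to $t=-\epsilon$ and $t=\epsilon$. Choose $0<\mu<\min h$ and a function $\varrho$ on $[-\epsilon,\epsilon]$ with $\varrho'>0$, equal to $\mu e^t$ near $-\epsilon$ and to $e^t$ near $\epsilon$. Let $\omega'$ equal $\mu\omega$ on $V_-$, $d(\varrho\alpha)$ on the collar, and $\omega$ on $V_+$. All convex combinations of $\omega$ and $\omega'$ are symplectic, so \eqref{gw} holds for $\omega'$.

The hypersurface $\{(t,y):\varrho(t)=h(y)\}$ is isotopic to $S$. It is of contact type in $(V,\omega')$, with contact form $h\alpha$. By Corollary 3 it has a link of Reeb orbits in the class $\partial A$. A multiple of this link is null-homologous.\bx

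\head{Remark 10}Both inequalities are sharp in every dimension. Take $V=T^{2n-2}\times S^2$ and $A=[pt\times S^2]$. On the complement of the poles let $H$ generate the rotation of $S^2$ with period $1$. Then $S=T^{2n-1}$, the interval $I$ has length $\omega(A)$, and $T_A\equiv T_{\rm id}\equiv1$.

Some condition on $S$ is necessary, as the following variant of Zehnder's torus shows (cf.\ [HZ]). Take $V=T^4\times S^2$, where $T^4=\R^4/\Z^4$ has the form $dx_1\wedge dy_1+\sqrt2\,dx_2\wedge dy_2$, and let $H=x_1+x_2$ near $S=\{x_1+x_2=0\}$. This hypersurface is stable, but $X=\partial_{y_1}+\partial_{y_2}/\sqrt2$ has no periodic orbit. Here $S=T^3\times S^2$ carries $(A,0)$. With $\gamma=1$, the same example shows that the equation $c\cup[\omega]=0$ cannot be omitted from Theorem 5.

\head{Remark 11}The second half of the proof of Corollary 4 gives the strong Weinstein conjecture for every separating hypersurface of contact type in a manifold satisfying \eqref{gw}, provided that $\partial A$ is torsion. We have not been able to remove this proviso for general symplectically uniruled manifolds. For $g>0$ and non-separating $S$, Corollary 3 concerns the given characteristic foliation, so the question from [Wen] about the other contact forms on $S$ is not answered here. The Weinstein conjecture in closed symplectic manifolds which do not satisfy \eqref{gw} also lies beyond these arguments.

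\end{document}
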